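\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{rmk}{Remark}

\title{Sharp Thresholds for Flocking in Cucker-Smale Systems\\ with Communication Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which interaction kernels force flocking in Cucker-Smale systems with multiplicative communication failures. For symmetric weights with persistent algebraic connectivity, Bonnet and Flayac proved flocking for kernels decaying like $r^{-\beta}$ with $\beta<1/2$. We prove that, for a non-increasing kernel, all solutions flock if and only if the kernel is not integrable, which gives the optimal range $\beta\le 1$. The estimates do not depend on the number $N$ of agents. Connectivity is needed only on a positive proportion of the time windows, which covers ergodic random failures. We then show that symmetry cannot be dropped. For the class of directed networks with a persistent spanning tree of depth $q$, the critical exponent is exactly $1/q$. If the tree may vary in time, it lies between $1/(N-1)$ and $1/(N-4)$.
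\end{abstract}

\section{Introduction}

Alignment models describe how a group of agents, such as birds or autonomous vehicles, comes to move with a common velocity. In the model of Cucker and Smale \cite{CS}, each agent adjusts its velocity towards those of the others, with a strength that depends on their distance. When the links between agents can fail, the equations are
\begin{equation}\label{CS}\tag{CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\xi_{ij}(t)\,\phi(|x_i-x_j|)(v_j-v_i),\qquad i\in\{1,\dots,N\}.
\end{equation}
Here $x_i,v_i\in\R^d$, the kernel $\phi$ is positive, and the measurable weight $\xi_{ij}(t)\in[0,1]$ says how well agent $i$ receives agent $j$. A solution \emph{flocks} if its relative positions stay bounded and its relative velocities tend to zero. If $\xi_{ij}\equiv1$ and $\phi$ is non-increasing, all solutions flock exactly when the \emph{fat tail} condition $\phi\notin L^1(\R_+)$ holds, see \cite{HL,CFRT}. For $\phi(r)\sim r^{-\beta}$ this means $\beta\le1$. We use this normalisation of $\beta$ throughout, including when quoting papers that write the kernel as $(1+r^2)^{-\beta}$.

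Bonnet and Flayac \cite{BF} studied \eqref{CS} for symmetric weights under the persistence of excitation condition \eqref{PE} recalled below. It asks that the graph of the weights, averaged over any time window of length $\tau$, have algebraic connectivity at least $\mu>0$. Their main theorem gives exponential flocking if $\phi(r)\ge c(1+r)^{-\beta}$ with $\beta<1/2$. They asked whether the value $1/2$ is intrinsic, whether random failures can be handled, and whether there are $L^\infty$ estimates suited to the limit $N\to\infty$.

The fat tail condition has since been recovered when every pair of agents communicates persistently \cite{ABR1}; see also \cite{Cont} for a model with delay. For sparser networks, which may be directed, the known conditions involve a power of the kernel. Cucker and Dong \cite{CD19} obtained the exponent $1/(N-1)$ for switching directed graphs. If a fixed spanning tree of depth $q$ is persistent, Ancona, Bentaibi and Rossi \cite{ABR2} proved alignment for $\phi\notin L^q$ and flocking for $\beta<1/q$. Related conditions appear in \cite{DQ} for static graphs and in \cite{CCP} for delayed and decaying communication. For static hierarchical graphs, on the other hand, the depth does not affect the critical exponent \cite{CD09}. Random failures were treated in \cite{CDMS} for independent links in discrete time, and in \cite{DHJK} for randomly switching directed graphs. To our knowledge, the range $\beta\in[1/2,1]$ under \eqref{PE} has remained open, and so has the question of whether the powers of $\phi$ in the directed case are necessary.

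\medskip
Our first contribution is the optimal form of the theorem of \cite{BF}. Theorem \ref{thm:main} shows that the fat tail condition suffices under a hypothesis weaker than \eqref{PE}, with explicit $L^\infty$ bounds that are independent of $N$. Together with Corollary \ref{cor:random} on random failures, this answers the three questions above. The proof rests on an estimate over one time window which is \emph{linear} in the smallest value taken by the kernel. Its $L^2$ part is the classical perturbation argument for persistently excited gradient systems \cite{And}, used for linear consensus in \cite{AST}. The idea of passing from $L^2$ to $L^\infty$ by a lower bound on the degrees appears for first-order graphon models in \cite{BPS}. The positions are then confined by a discrete version of the argument of Ha and Liu \cite{HL}.

Our second contribution concerns the remaining hypothesis, symmetry. It can be relaxed to $\xi_{ij}\le K\xi_{ji}$, but it cannot be removed. Theorem \ref{thm:depth} shows that, for regular kernels, $\phi\notin L^q$ is exactly the condition for flocking on all networks with a persistent tree of depth $q$. Theorem \ref{thm:N} gives non-symmetric weights which satisfy \eqref{PE} and for which flocking fails when $1/(N-4)<\beta<1$. Thus the exponent of Cucker and Dong is asymptotically optimal.

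\medskip
Section \ref{sec:cons} contains the estimates on first-order systems, and Section \ref{sec:flock} proves the main theorem. Section \ref{sec:dir} treats directed weights. Section \ref{sec:random} applies the main theorem to random failures, and Section \ref{sec:concl} lists what remains open.

\section{Consensus estimates for first-order systems}\label{sec:cons}

Throughout, $N\ge2$ and $\phi:\R_+\to(0,\infty)$ is bounded and Lipschitz. We put
\[
\Lambda:=\sup\phi,\qquad \uphi(r):=\min_{[0,r]}\phi ,
\]
so that $\uphi=\phi$ for non-increasing kernels. The diagonal weights do not affect the dynamics, and we set $\xi_{ii}\equiv1$. For $y,z\in(\R^d)^N$, let $\bar y=\frac1N\sum_iy_i$ and
\[
B(y,z):=\frac1N\sum_{i}\langle y_i-\bar y,z_i-\bar z\rangle,\qquad (L_\xi(t)y)_i:=\frac1N\sum_j\xi_{ij}(t)(y_i-y_j).
\]

\begin{Def}
Let $\tau>0$ and $\mu\in(0,1]$. The window $[t,t+\tau]$ is \emph{exciting} if
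\begin{equation}\label{PE}\tag{PE}
\frac1\tau\int_t^{t+\tau}B(L_\xi(s)y,y)\dd s\ge\mu B(y,y)\qquad\text{for all }y\in(\R^d)^N .
\end{equation}
The weights satisfy \eqref{PE} if, for some $(\tau,\mu)$, every window is exciting. They satisfy \textnormal{(PE$_*$)} if there are $(\tau,\mu)$, $\theta\in(0,1]$ and an integer $n_0\ge0$ such that, for every $n$, at least $\theta(n-n_0)$ of the windows $I_k:=[k\tau,(k+1)\tau]$ with $0\le k<n$ are exciting.
\end{Def}

Condition \eqref{PE} is that of \cite{BF}. It implies (PE$_*$) with $\theta=1$ and $n_0=0$. Unlike \eqref{PE}, condition (PE$_*$) allows arbitrarily long periods without any communication.

In this section we study, on a single window $[0,\tau]$, the linear system
\begin{equation}\label{lin}
\dot y_i=\frac1N\sum_ja_{ij}(t)(y_j-y_i),\qquad\text{where}\quad p\,\xi_{ij}(t)\le a_{ij}(t)\le\Lambda
\end{equation}
for some $p\in(0,\Lambda]$. The velocities in \eqref{CS} solve such a system, with $a_{ij}=\xi_{ij}\phi(|x_i-x_j|)$ and $p=\uphi(R)$, as long as all mutual distances are at most $R$. As is well known, the convex hull of the $y_i(t)$ is non-increasing in time. In particular, \eqref{CS} has unique global Carath\'eodory solutions, and scalar solutions of \eqref{lin} that start non-negative remain so. Such a solution obeys $\dot y_i\ge-\Lambda y_i+\frac pN\sum_j\xi_{ij}y_j$, whence
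\begin{equation}\label{pos}
y_i(t)\ge e^{-\Lambda t}\Big(y_i(0)+\frac pN\sum_j\int_0^t\xi_{ij}(s)y_j(s)\dd s\Big).
\end{equation}

For the rest of the section, $(\xi_{ij})$ and $(a_{ij})$ are symmetric. Then $\bar y$ is constant, and
\begin{equation}\label{VW}
V:=\sqrt{B(y,y)},\qquad W:=\max_i|y_i-\bar y|,\qquad Z:=W+\frac2\mu V
\end{equation}
are non-increasing. Neither $V$ nor $W$ is enough by itself: $V$ controls the diameter only up to a factor $\sqrt N$, and $W$ need not decay at a rate linear in $p$. Their combination has both properties.

\begin{prop}\label{prop:Z}
If $[0,\tau]$ is exciting, then $Z(\tau)\le\big(1-\tfrac12\mu\tau e^{-2\Lambda\tau}p\big)Z(0)$.
\end{prop}

\begin{proof}
We may assume $\bar y=0$. Let $\kappa:=\tau e^{-2\Lambda\tau}p$.

\emph{Step 1: decay of $V$.} Write \eqref{lin} as $\dot y=-\Lc(t)y$, and use the scalar product with norm $\|z\|^2=\frac1N\sum_i|z_i|^2$. The operator $\Lc(t)$ is symmetric, and
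\[
p\,B(L_\xi(t)z,z)\le\langle\Lc(t)z,z\rangle=\frac1{2N^2}\sum_{i,j}a_{ij}(t)|z_i-z_j|^2\le\Lambda\|z\|^2 .
\]
Define $E\ge0$ by
\[
E^2:=\int_0^\tau\|\Lc(s)^{1/2}y(s)\|^2\dd s=\tfrac12\big(V(0)^2-V(\tau)^2\big).
\]
Since $\|\dot y\|\le\sqrt\Lambda\,\|\Lc^{1/2}y\|$, the Cauchy-Schwarz inequality gives $\|y(s)-y(0)\|\le\sqrt{\Lambda\tau}\,E$ on $[0,\tau]$. By \eqref{PE} and the triangle inequality in $L^2(0,\tau)$,
\[
\sqrt{\mu\tau p}\;V(0)\le\Big(\int_0^\tau\|\Lc(s)^{1/2}y(0)\|^2\dd s\Big)^{1/2}\le(1+\Lambda\tau)E\le e^{\Lambda\tau}E .
\]
Hence $V(\tau)^2\le(1-2\mu\kappa)V(0)^2$, and so
\begin{equation}\label{Vdec}
V(\tau)\le(1-\mu\kappa)V(0).
\end{equation}

\emph{Step 2: decay of $W$.} Fix $i$ and a unit vector $u\in\R^d$. Test \eqref{PE} on the vector whose $i$-th entry is $u$ and whose other entries vanish. This gives $\frac1\tau\int_0^\tau\frac1N\sum_{j\ne i}\xi_{ij}\ge\mu(1-\frac1N)$. As $\xi_{ii}=1\ge\mu$, we get
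\[
\int_0^\tau\frac1N\sum_j\xi_{ij}(s)\dd s\ge\mu\tau .
\]
The functions $z_j:=W(0)-\langle u,y_j\rangle$ form a non-negative scalar solution of \eqref{lin}. Moreover $\frac1N\sum_j|y_j(s)|\le V(s)\le V(0)$. Therefore \eqref{pos} yields
\[
W(0)-\langle u,y_i(\tau)\rangle\ge\tau e^{-\Lambda\tau}p\,\big(\mu W(0)-V(0)\big).
\]
Since $i$ and $u$ are arbitrary, we obtain
\begin{equation}\label{Wdec}
W(\tau)\le W(0)-\kappa\big(\mu W(0)-V(0)\big)
\end{equation}
when $\mu W(0)\ge V(0)$. In the opposite case \eqref{Wdec} holds because $W$ is non-increasing.

Adding $2/\mu$ times \eqref{Vdec} to \eqref{Wdec} gives $Z(\tau)\le Z(0)-\kappa(\mu W(0)+V(0))\le(1-\frac12\mu\kappa)Z(0)$.
\end{proof}

\section{Flocking formation in second-order systems with fat tails}\label{sec:flock}

For a solution of \eqref{CS}, let $D(t):=\max_{i,j}|x_i(t)-x_j(t)|$, and let $V,W,Z$ be the quantities \eqref{VW} for $y=v$. Note that $Z\le3W/\mu$.

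\begin{thm}[Main result]\label{thm:main}
Let the weights be symmetric and satisfy \textnormal{(PE$_*$)}. Given a solution of \eqref{CS}, put $R_0:=D(0)+2(n_0+1)\tau Z(0)$, and suppose that $\bar R\ge R_0$ satisfies
\begin{equation}\label{cond}
\int_{R_0}^{\bar R}\uphi(r)\dd r\ge\frac{4e^{2\Lambda\tau}}{\mu\theta}\,Z(0).
\end{equation}
Then, with $\gamma:=\frac12\mu\theta e^{-2\Lambda\tau}\uphi(\bar R)$, we have for all $t\ge0$
\[
D(t)\le\bar R\qquad\text{and}\qquad\max_i|v_i(t)-\bar v|\le Z(0)\,e^{-\gamma(t-(n_0+1)\tau)} .
\]
In particular, if $\uphi\notin L^1(\R_+)$, every solution flocks exponentially fast. If $\phi$ is non-increasing, all solutions flock if and only if $\phi\notin L^1(\R_+)$.
\end{thm}

\begin{rmk}
The theorem applies to every kernel with $\phi(r)\ge c(1+r)^{-\beta}$ and $\beta\le1$, and also to tails such as $1/(r\log r)$. One can choose $\bar R$ and $\gamma$ in terms of $\phi$, $(\tau,\mu,\theta,n_0)$ and the initial diameters in position and velocity only. They do not depend on $N$ or $d$. For integrable kernels, \eqref{cond} is an explicit condition on the initial data under which flocking still occurs.
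\end{rmk}

The next lemma turns a contraction over single windows into a bound on the positions. It does not use symmetry, and we shall need it again in Section \ref{sec:dir}.

\begin{lem}\label{lem:conf}
Consider a solution of \eqref{CS} and a non-increasing function $\psi:\R_+\to(0,\infty)$. Let $(Z_k)_{k\ge0}$ be a non-increasing sequence with $\max_{i,j}|v_i-v_j|\le2Z_k$ on $I_k$. Let $\K$ be a set of non-negative integers with $|\K\cap[0,n)|\ge\theta(n-n_0)$ for all $n$, and assume that
\[
Z_{k+1}\le(1-\psi(R))Z_k\qquad\text{whenever }k\in\K\text{ and }R\ge\max_{I_k}D .
\]
Put $R_0=D(0)+2(n_0+1)\tau Z_0$. If $\bar R\ge R_0$ and $\int_{R_0}^{\bar R}\psi\ge2\tau Z_0/\theta$, then $D\le\bar R$ on $\R_+$ and $Z_n\le Z_0e^{-\theta\psi(\bar R)(n-n_0)}$ for all $n$.
\end{lem}

\begin{proof}
Let $\rho_k:=D(0)+2\tau(Z_0+\dots+Z_k)$, so that $D\le\rho_k$ on $I_k$. The sequence $b_k:=\psi(\rho_k)Z_k$ is non-increasing. For $k\in\K$ we have $b_k\le Z_k-Z_{k+1}$, and so $\sum_{k\in\K}b_k\le Z_0$.

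For $u>0$, the set $\{k:b_k>u\}$ is an initial segment of the non-negative integers. Hence
\[
|\{k\in\K:b_k>u\}|\ge\theta\,|\{k\ge n_0:b_k>u\}|.
\]
Integrating in $u$ gives $\theta\sum_{k\ge n_0}b_k\le Z_0$. On the other hand, $\int_{\rho_k}^{\rho_{k+1}}\psi\le2\tau Z_{k+1}\psi(\rho_k)\le2\tau b_k$. Thus, for all $n\ge n_0$,
\[
\int_{\rho_{n_0}}^{\rho_n}\psi(r)\dd r\le\frac{2\tau Z_0}{\theta}.
\]
Since $\rho_{n_0}\le R_0$ and $\psi>0$, this forces $\rho_n\le\bar R$, so $D\le\bar R$ at all times. The decay of $Z_n$ follows by using the hypothesis with $R=\bar R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_k=Z(k\tau)$, and let $\K$ be the set of $k$ for which $I_k$ is exciting. By Proposition \ref{prop:Z}, Lemma \ref{lem:conf} applies with $\psi=\frac12\mu\tau e^{-2\Lambda\tau}\uphi$, and its condition on $\bar R$ is \eqref{cond}. This gives $D\le\bar R$. For $t\in I_n$ it gives $W(t)\le Z_n\le Z_0e^{-\gamma\tau(n-n_0)}$, and $n\tau\ge t-\tau$. If $\uphi\notin L^1$, a radius satisfying \eqref{cond} always exists.

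For the converse, let $\phi$ be non-increasing and integrable. Place all agents on a line, with $(x_1,v_1)=(r,1)$ and $(x_i,v_i)=(0,0)$ for $i\ge2$ at time $0$. All velocities remain in $[0,1]$. Let $u=\max_{i\ge2}v_i$. As long as $v_1-u\ge\frac12$, we have $x_1-x_i\ge r+t/2$ for $i\ge2$. Consequently $\dot v_1\ge-\phi(r+t/2)$ and $\dot u\le\phi(r+t/2)$ almost everywhere, so that $v_1-u\ge1-4\int_r^\infty\phi$. For large $r$ the right-hand side exceeds $\frac12$. By continuity $v_1-u>\frac12$ for all times, and the solution does not flock.
\end{proof}

\section{Flocking thresholds for directed communications}\label{sec:dir}

We now allow $\xi_{ij}\ne\xi_{ji}$. Given $(\tau,\mu)$, let $\G_k$ be the directed graph with an arrow $i\to j$ whenever $\frac1\tau\int_{I_k}\xi_{ij}\ge\mu$. A \emph{root} is a vertex that can be reached from every other vertex. The following conditions go back to Moreau \cite{Mor}.

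\begin{Def}
The weights satisfy \textnormal{(PR)} if, for some $(\tau,\mu)$, every $\G_k$ has a root. They satisfy \textnormal{(PR$_q$)} if, for some $(\tau,\mu)$, all the $\G_k$ contain one and the same spanning tree, directed towards its root and of depth at most $q$.
\end{Def}

\subsection{Sufficient conditions}

Items (b) and (c) below are essentially the results of \cite{ABR2} and \cite{CD19}. We include a proof in order to have the endpoint cases for measurable weights. The functional used for (a) is adapted from Hendrickx and Tsitsiklis \cite{HT}.

\begin{prop}\label{prop:dir}
Every solution of \eqref{CS} flocks in each of the following cases.
\begin{enumerate}
\item[(a)] \textnormal{(PR)} holds, $\xi_{ij}\le K\xi_{ji}$ for some constant $K\ge1$ and all $i,j$, and $\uphi\notin L^1$.
\item[(b)] \textnormal{(PR$_q$)} holds and $\uphi\notin L^q$.
\item[(c)] \textnormal{(PR)} holds and $\uphi\notin L^{N-1}$.
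\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $y$ be a scalar solution of \eqref{lin} with $a_{ij}\le Ka_{ji}$, and put $\osc y=\max_iy_i-\min_iy_i$. Let $\omega_l=(2K+1)^l$ and
\[
\Phi_+(y):=\max_\pi\sum_i\omega_{\pi(i)}y_i,\qquad\Phi(y):=\Phi_+(y)+\Phi_+(-y),
\]
where $\pi$ runs over the permutations. A maximising $\pi$ ranks the $y_i$ in increasing order, and $\osc y\le\Phi(y)\le C\osc y$. For almost every $t$ we have $\frac{\mathrm d}{\mathrm dt}\Phi_+(y)=\sum_i\omega_{\pi(i)}\dot y_i$ with such a $\pi$. A pair with $\pi(i)<\pi(j)$ contributes
\[
\tfrac1N(y_j-y_i)\big(\omega_{\pi(i)}a_{ij}-\omega_{\pi(j)}a_{ji}\big)\le-\tfrac1N(a_{ij}+a_{ji})|y_i-y_j| .
\]
The same holds for $-y$. So $\Phi$ is non-increasing, and
\[
\Delta:=\Phi(y(0))-\Phi(y(\tau))\ge\int_0^\tau\frac1N\sum_{i,j}a_{ij}|y_i-y_j|\dd s\ge\int_0^\tau\sum_i|\dot y_i|\dd s .
\]
In particular $|y_i(0)-y_j(0)|\le|y_i(s)-y_j(s)|+\Delta$ on $[0,\tau]$. A graph with a root is connected once orientations are ignored, so
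\[
\frac{\mu\tau p}{N}\osc y(0)\le\int_0^\tau\frac1N\sum_{i,j}a_{ij}(s)|y_i(0)-y_j(0)|\dd s\le(1+N\Lambda\tau)\Delta .
\]
Hence $\Phi(y(\tau))\le(1-cp)\Phi(y(0))$, with $c>0$ independent of $p$. Now apply Lemma \ref{lem:conf} with $\psi=c\uphi$, taking for $Z_k$ the sum of the values of $\Phi$ on the $d$ coordinates of $v(k\tau)$.

(b), (c) In case (c), put $q=N-1$. Consider \eqref{lin} on $q$ consecutive windows, and let $\lambda:=\mu\tau pe^{-2\Lambda\tau}/N\le e^{-\Lambda\tau}$. By \eqref{pos}, a non-negative scalar solution satisfies $y_i((l+1)\tau)\ge\lambda y_j(l\tau)$ if $j=i$ or if $i\to j$ in $\G_l$. Let $y$ be a scalar solution, normalised so that $\min_iy_i(0)=0$ and $\max_iy_i(0)=1$. Set
\[
H_l:=\{i:y_i(l\tau)\ge\lambda^l/2\},\qquad H_l':=\{i:1-y_i(l\tau)\ge\lambda^l/2\}.
\]
These sets increase with $l$, and together they contain every agent. In case (b), a set that contains the root at step $0$ contains every agent at step $q$. In case (c), at each step a set that contains a root of $\G_l$ gains an element, unless it is already full. Since $|H_0|+|H_0'|\ge N$, one of the sets is full at step $N-1$. In both cases $\osc y(q\tau)\le1-\lambda^q/2$.

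Applied to all one-dimensional projections of $v$, this gives the same contraction for the velocity diameter. We conclude by Lemma \ref{lem:conf}, with windows of length $q\tau$ and $\psi=c\uphi^{\,q}$.
\end{proof}

\subsection{Sharpness}

We call a kernel \emph{regular} if it is $C^1$ and, for some $\beta\in(0,1)$, satisfies $0\le-r\phi'(r)\le\beta\phi(r)$ for all $r\ge0$. Then $\phi(\lambda r)\ge\lambda^{-\beta}\phi(r)$ for $\lambda\ge1$. The kernels $(1+r)^{-\beta}$ and $(1+r^2)^{-\beta/2}$ with $0<\beta<1$ are regular.

\begin{thm}[Exact threshold in terms of the depth]\label{thm:depth}
Let $q\ge2$ and $N\ge6q+1$, and let $\phi$ be regular. All solutions of \eqref{CS} flock for all weights satisfying \textnormal{(PR$_q$)} if and only if $\phi\notin L^q(\R_+)$.
\end{thm}

\begin{thm}[Failure of flocking without symmetry]\label{thm:N}
Let $N\ge5$, and put $q=N-3$ if $N$ is odd and $q=N-4$ if $N$ is even. Let $\phi(r)=(1+r)^{-\beta}$ with $1/q<\beta<1$. There are non-symmetric weights satisfying both \eqref{PE} and \textnormal{(PR)}, and a solution of \eqref{CS} with $\max_{i,j}|v_i(t)-v_j(t)|\ge1$ for all $t\ge0$.
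\end{thm}

\begin{rmk}
Let $\beta_N$ be the supremum of the $\beta$ for which (PR) and a bound $\phi(r)\ge c(1+r)^{-\beta}$ force $N$ agents to flock. Proposition \ref{prop:dir}(c) and Theorem \ref{thm:N} give
\[
\frac1{N-1}\le\beta_N\le\frac1{N-4}\qquad(N\ge5),
\]
with $N-3$ in place of $N-4$ for odd $N$. Theorem \ref{thm:N} also shows that, for every $\beta\in(0,1/2)$, the theorem of \cite{BF} becomes false if symmetry is omitted.
\end{rmk}

Both examples live on a line. A set $\F$ of \emph{followers} escapes from the other agents, the \emph{leaders}, which rest at the origin. One leader is denoted by $*$. The idea is that the pull of this leader reaches the fastest followers only through a chain of long links, and that each agent in the chain also listens to a faster agent close to it. Every long link then weakens the pull by a further small factor.

We prescribe the trajectories and solve for the weights. Let $\phi$ be regular, and write $\eps(t):=\phi(t)$, so that $\eps(t)\ge\phi(1)t^{-\beta}$ for $t\ge1$. Each follower is assigned a locally Lipschitz \emph{velocity deficit} $w_i:[1,\infty)\to\R_+$, and for $i,j\in\F$ we put
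\[
\ell_i(t):=\int_1^tw_i,\qquad\phi_{ij}:=\phi(|\ell_i-\ell_j|),\qquad G_i:=\max_{j\in\F}\phi_{ij}(w_i-w_j)\ge0 .
\]
We also prescribe measurable \emph{base weights} $\zeta_{ij}(t)\in[0,\frac12]$ for $i\in\F$ and $j\in\F\cup\{*\}$, $j\neq i$. We set $\zeta_{ij}=\frac12$ between two distinct leaders, and $\zeta_{ij}=0$ for all other pairs. The symbols $o$ and $O$ refer to $t\to\infty$.

\begin{lem}\label{lem:real}
Let $\eta\in(0,\frac12]$, and let $g\in L^1(1,\infty)$ satisfy $0\le g=o(\eps)$. Assume that, for all $i\in\F$ and almost all large $t$, we have $w_i\le1$ and
\begin{align}
N|\dot w_i|+\sum_{j\in\F}\zeta_{ij}\phi_{ij}w_i&\le\eta\eps/5,\label{R1}\\
N|\dot w_i|+6\eps\zeta_{i*}+\sum_{j\in\F}\zeta_{ij}\phi_{ij}w_j&\le\eta G_i+g.\label{R2}
\end{align}
Then, on some interval $[T,\infty)$, there are weights with $\zeta_{ij}\le\xi_{ij}\le\zeta_{ij}+\eta$ for $i\ne j$, and a solution of \eqref{CS} with $v_i-v_*\ge1$ for all $i\in\F$.
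\end{lem}

\begin{proof}
The leaders stay at rest at the origin and keep their base weights, so their equations hold. For $i\in\F$, define
\[
v_i(t):=2+\frac1N\int_t^\infty g-w_i(t),\qquad x_i(t):=\int_1^tv_i .
\]
Then $|x_i-x_j|=|\ell_i-\ell_j|$ for $i,j\in\F$. For large $t$ we have $v_i\in[1,3]$ and $x_i\in[t/2,4t]$, hence $\eps/4\le\phi(x_i)v_i\le6\eps$. The part of $N\dot v_i$ which the base weights do not produce is
\[
f_i:=-g-N\dot w_i+\zeta_{i*}\phi(x_i)v_i+\sum_{j\in\F}\zeta_{ij}\phi_{ij}(w_j-w_i).
\]
By \eqref{R2}, $f_i\le\eta G_i$. By \eqref{R1}, $f_i\ge-g-\eta\eps/5\ge-\eta\phi(x_i)v_i$ for large $t$. If $f_i>0$, add $f_i/G_i$ to $\zeta_{ij}$, where $j$ is the first index attaining the maximum in $G_i$. If $f_i<0$, add $|f_i|/(\phi(x_i)v_i)$ to $\zeta_{i*}$. In either case the added weight is at most $\eta$, and it contributes exactly $f_i$ to $N\dot v_i$. The resulting weights are measurable, and \eqref{CS} holds.
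\end{proof}

A shift of time turns $[T,\infty)$ into $\R_+$. To bound the derivatives of the deficits we shall use
\begin{equation}\label{Y}
\varrho\,h^{1-1/m}\le h+\varrho^m\qquad(\varrho,h\ge0,\ m\ge2),
\end{equation}
which follows by separating the cases $h\ge\varrho^m$ and $h<\varrho^m$.

\begin{proof}[Proof of Theorem \ref{thm:depth}]
By Proposition \ref{prop:dir}(b), it remains to construct a solution that does not flock when $\phi\in L^q$. In this case $\eps\to0$. Fix an integer $m\ge\max\{2q,4/(1-\beta)\}$. Let $h(z):=(\sin\pi z)_+^m$, and let $\bar h>0$ be its mean over a period. Then $h(z)h(z+1)=0$ and $|h'|\le m\pi h^{1-1/m}$. Put $s(t):=\int_1^t\eps$.

\emph{Step 1: the network.} There are $6q$ followers, forming two teams $\sigma\in\{0,1\}$. Each team consists of $q$ clusters $l\in\{1,\dots,q\}$, and each cluster contains one \emph{relay} and two \emph{guards} $\sigma'\in\{0,1\}$. Cluster $l$ has \emph{level} $\lambda=\min\{l,q-1\}$. A follower in cluster $l$ of team $\sigma$ has deficit $w_i=U_i+u_i$, where
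\[
U_i:=\frac l{2q}h(\log t+\sigma),\qquad
u_i:=\begin{cases}\bar h\,\eps^\lambda&\text{for the relay,}\\ h(s+\sigma')\,\eps^\lambda&\text{for guard }\sigma'.\end{cases}
\]
Thus $w_i\le1$ for large $t$. We give each follower a parent $\pi(i)$, which is either $*$ or a relay in another cluster of its own team:
\begin{itemize}
\item the parent of a relay of level $1$ is $*$;
\item the parent of a relay of level $\lambda\ge2$ is the relay of cluster $\lambda-1$;
\item the parent of a guard is the relay of cluster $q$, except that the guards of cluster $q$ have the relay of cluster $q-1$ as parent.
\end{itemize}
With the other leaders attached to $*$, this is a spanning tree of depth $q$. For $i\in\F$, set $\zeta_{i\pi(i)}=\mu$ and let the other base weights of $i$ vanish. The constant $\mu\in(0,\frac12]$ is chosen at the end, and the constants $c,C>0$ below do not depend on it.

\emph{Step 2: distances.} The difference between the $\ell_i$ of a guard and of the relay in the same cluster is $\int\eps^{\lambda-1}(h(s+\sigma')-\bar h)\dd s$. This is bounded by the second mean value theorem, since $\eps^{\lambda-1}$ is bounded and monotone and $h-\bar h$ has a bounded primitive. So $\phi_{ij}\ge c$ within a cluster. Next, $\int_1^th(\log r+\sigma)\dd r\ge ct$ for large $t$, whereas $\int_1^tu_i=o(t)$. Different clusters of one team are therefore at distance at least $ct$, and $\phi_{i\pi(i)}\le C\eps$ whenever $\pi(i)\in\F$. Finally, all distances are $O(t)$, so $\phi_{ij}\ge c\eps$ for all $i,j\in\F$.

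At every time, each cluster has a guard with $u_j=0$, and one of the teams has $U_j=0$. In particular some follower has $w_j=0$. Comparing $i$ with that follower, and with a guard of its own cluster having $u_j=0$, we obtain
\begin{equation}\label{G1}
G_i\ge c\,(\eps U_i+u_i).
\end{equation}

\emph{Step 3: the inequalities \eqref{R1} and \eqref{R2}.} We have $\dot U_i=O(1/t)$ and $\dot u_i=O(\eps/t+\eps^2)$, so $\dot w_i=o(\eps)$. Hence the left-hand side of \eqref{R1} is at most $(C\mu+o(1))\eps$.

With $\varrho=t^{-(1-\beta)/2}$ we have $1/t\le C\eps\varrho^2$, and \eqref{Y} gives $|\dot U_i|\le C\varrho\,\eps U_i+Ct^{-2}$. Using \eqref{Y} with $\varrho=\eps^{1/2}$ gives $|\dot u_i|\le C(t^{-1}+\eps^{1/2})u_i+C\eps^q$. If $\pi(i)=*$, then $\eps=u_i/\bar h$. Otherwise $U_{\pi(i)}\le qU_i$, while $\eps u_{\pi(i)}$ equals $u_i$ if $i$ is a relay and $\bar h\eps^q$ if $i$ is a guard. By \eqref{G1}, the left-hand side of \eqref{R2} is thus at most
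\[
(C\mu+o(1))G_i+g,\qquad g:=C(\eps^q+t^{-2}).
\]
The function $g$ is integrable because $\phi\in L^q$, and $g=o(\eps)$. For small $\mu$, Lemma \ref{lem:real} applies with $\eta=\frac12$. The resulting weights are at least $\mu$ on the tree at all times, so (PR$_q$) holds, and the solution does not flock.
\end{proof}

In the second example the followers take turns in the chain, which saves most of the agents.

\begin{proof}[Proof of Theorem \ref{thm:N}]
The integer $q\ge2$ is even. Let $M:=q+2$ and $\F=\Z/M\Z$, so that there are one or two leaders. Choose $\alpha\in(1/q,\beta)$ so close to $\beta$ that
\begin{equation}\label{alpha}
\beta<\alpha+\alpha^2\qquad\text{and}\qquad\beta<2\alpha-\alpha^2 ,
\end{equation}
and fix an integer $m\ge4/\alpha^2$. Put $s:=t^{1-\alpha}$ and $\delta:=s^{-\alpha}$. For $i\in\F$, define
\[
h_i:=\Big(1-\frac{\dist(s,[i,i+1]+M\Z)}{\delta}\Big)_+^m,\qquad
w_i:=t^{-\alpha}\Big(c_ih_i+\sum_{l=1}^{q-1}\delta^lh_{i-l}\Big),
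\]
where $c_i=1$ for even $i$ and $c_i=2$ for odd $i$. Then $w_i=O(t^{-\alpha})$, and shifting the index in the sum gives
\begin{equation}\label{chain}
\delta w_{i-1}\le2w_i+t^{-\alpha}\delta^q .
\end{equation}
The base weights of the followers form a directed cycle with one rotating link to the leader: $\zeta_{i,i-1}=\frac12$, and $\zeta_{i*}=\nu$ when $\lfloor s\rfloor\equiv i\pmod M$. They vanish otherwise. The constant $\nu\in(0,\frac12]$ is chosen in Step 4.

\emph{Step 1: distances.} Fix $l\ge0$, and let
\[
f(s,z):=s^{-\alpha l}\big(1-s^\alpha\dist(z,[0,1]+M\Z)\big)_+^m\in[0,1],
\]
so that $\delta^lh_j=f(s,s-j)$. This function is non-increasing in $s\ge1$ and $M$-periodic in $z$. For $0\le j<M$ we therefore have $f(z+M,z+M)\le f(z+j,z)\le f(z,z)$, and so
\[
\int_1^Sf(s,s-j)\dd s=\int_1^Sf(z+j,z)\dd z+O(1)=\int_1^Sf(z,z)\dd z+O(1).
\]
The last integral does not depend on $j$. For $l=0$ it is at least $S/M-O(1)$. Since $\mathrm ds=(1-\alpha)t^{-\alpha}\mathrm dt$, it follows that $\ell_i-\ell_j$ is bounded when $i$ and $j$ have the same parity, and that $|\ell_i-\ell_j|\ge cs$ for large $t$ otherwise. Consequently
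\begin{equation}\label{dist2}
\phi_{ij}\ge c\quad\text{if }i\equiv j\ (\mathrm{mod}\ 2),\qquad\phi_{i,i-1}\le Cs^{-\beta}=o(\delta).
\end{equation}

\emph{Step 2: a lower bound on $G_i$.} Let $t$ be so large that $\delta\le\frac12$, and let $\chi$ be the indicator function of the condition $\dist(s,\Z)<\delta$. If $\chi=0$ and $j=\lfloor s\rfloor$, then only $h_j$ is non-zero, so $w_{j+q}=w_{j+q+1}=0$. If $|s-j|<\delta$ for an integer $j$, then only $h_{j-1}$ and $h_j$ are non-zero, so $w_{j+q}=0$ and $w_{j+q-1}\le t^{-\alpha}\delta^{q-1}$. In both cases each parity class contains an agent whose deficit is at most $t^{-\alpha}\delta^{q-1}\chi$. By \eqref{dist2},
\begin{equation}\label{G2}
w_i\le CG_i+t^{-\alpha}\delta^{q-1}\chi .
\end{equation}

\emph{Step 3: the inequalities \eqref{R1} and \eqref{R2}.} Since $\dot s/\delta\le t^{-\alpha^2}$ and $|\dot\delta|/\delta\le1/t$, we have $|\dot h_j|\le Ct^{-\alpha^2}h_j^{1-1/m}$. Hence $\dot w_i=O(t^{-\alpha-\alpha^2})=o(\eps)$ by \eqref{alpha}. Also $\phi_{i,i-1}w_i=O(t^{-\beta(1-\alpha)-\alpha})=o(\eps)$, because $\beta<1$. So \eqref{R1} holds for every $\eta>0$ and large $t$.

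By \eqref{Y} with $\varrho=t^{-\alpha^2/2}$, we have $|\dot w_i|\le o(1)w_i+O(t^{-2})$. When $\zeta_{i*}\ne0$ we have $h_i=1$, so $w_i\ge t^{-\alpha}$; thus $\eps\zeta_{i*}\le o(1)w_i$. By \eqref{chain} and \eqref{dist2}, $\phi_{i,i-1}w_{i-1}\le o(1)(w_i+t^{-\alpha}\delta^q)$. In view of \eqref{G2}, inequality \eqref{R2} holds for every $\eta>0$ and large $t$, with
\[
g:=C\big(t^{-\alpha}\delta^q+t^{-\alpha}\delta^{q-1}\chi+t^{-2}\big).
\]
We have $g=O(t^{-2\alpha+\alpha^2})=o(\eps)$ by \eqref{alpha}. The set of $s\in[j,j+1]$ where $\chi=1$ has measure at most $2j^{-\alpha}$. Changing variables from $t$ to $s$, we find
\[
\int_1^\infty g\dd t\le C+C\sum_{j\ge1}j^{-\alpha q}<\infty,
\]
since $\alpha q>1$. So Lemma \ref{lem:real} applies for every $\nu,\eta\in(0,\frac12]$.

\emph{Step 4: the persistence conditions.} On any window, one of the $M$ links from $\F$ to $*$ has average weight at least $\nu/M$. Together with the cycle, this gives (PR).

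It suffices to check \eqref{PE} on scalar vectors $z$. At a time when $\lfloor s\rfloor\equiv r\pmod M$, we have $N^2B(L_\zeta z,z)=Q(z)+\nu Q_r(z)$, where
\[
Q(z)=\frac14\sum_{i\in\F}(z_i-z_{i-1})^2+\frac14\sum_{i,j\notin\F}(z_i-z_j)^2,\qquad Q_r(z)=(z_r-\bar z)(z_r-z_*).
\]
Modulo constant vectors, $Q$ is positive semi-definite and its kernel is spanned by the indicator vector $\mathbf 1_\F$. Moreover $Q_r(\mathbf 1_\F)=1-M/N>0$. By compactness of the unit sphere, we can fix a small $\nu>0$ for which the $M$ forms $Q+\nu Q_r$ are positive definite modulo constants. Replacing $\zeta$ by $\xi$ changes $B(L_\zeta z,z)$ by at most $C\eta B(z,z)$. For small $\eta$ there is thus $\mu>0$ with $B(L_\xi(t)z,z)\ge\mu B(z,z)$ for almost every $t\ge T$, and \eqref{PE} follows.
\end{proof}

\section{Illustration: random communication failures}\label{sec:random}

Suppose that each link is switched on or off independently on each unit time interval. Then arbitrarily long blackouts occur almost surely, and \eqref{PE} fails. Condition (PE$_*$) covers this example and many others.

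Let $\xi(t)=(\xi_{ij}(t))$ be a jointly measurable random process of symmetric weights, and put $\Xi_k:=\int_k^{k+1}\xi(t)\dd t$. Assume that the sequence $(\Xi_k)$ is stationary and that $\frac1n\sum_{k<n}\Xi_k\to\bar\Xi:=\mathbb E\,\Xi_0$ almost surely. This holds if the process $\xi$, or the sequence $(\Xi_k)$, is stationary and ergodic. No independence between links or between times is required.

\begin{cor}\label{cor:random}
Let $\uphi\notin L^1(\R_+)$. If the graph with edges $\{i,j\}$ such that $\bar\Xi_{ij}>0$ is connected, then almost surely all solutions of \eqref{CS} flock exponentially fast. If it is not connected, then almost surely some solution does not flock.
\end{cor}

\begin{proof}
If the graph is not connected, the weights between its components almost surely vanish for almost every $t$. It then suffices to give different initial velocities to different components.

If it is connected, there is $\mu\in(0,\frac12]$ with $B(L_{\bar\Xi}y,y)\ge2\mu B(y,y)$ for all $y$. For an integer $\tau$, let $P_\tau$ be the probability that $[0,\tau]$ is exciting with this $\mu$. The convergence of the averages gives $P_\tau\to1$ as $\tau\to\infty$. For fixed $\tau$, the indicators of the events that $I_k$ is exciting form a stationary sequence. By Birkhoff's theorem, their averages converge almost surely to a random variable $\Theta\in[0,1]$ with mean $P_\tau$. Thus $\Theta>0$ with probability at least $P_\tau$. On this event (PE$_*$) holds with $\theta=\Theta/2$ and some $n_0$. Letting $\tau\to\infty$, we see that (PE$_*$) holds almost surely, with random parameters. Theorem \ref{thm:main} concludes the proof.
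\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

For symmetric weights, persistent failures do not change the class of non-increasing kernels that force flocking. The threshold is $\phi\notin L^1$, as with full communication, and the estimates are uniform in the number of agents. For directed weights the threshold does change: with a persistent tree of depth $q$ it becomes $\phi\notin L^q$.

Two questions remain open. First, we have shown that $N-4\le1/\beta_N\le N-1$, but we have not determined $\beta_N$ exactly. Likewise, we do not know the smallest number of agents for which Theorem \ref{thm:depth} holds. Second, both counterexamples rely on weights that vary in time. They do not decide whether the fat tail condition suffices on every static directed graph with a root.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ABR1} F.~Ancona, M.~Bentaibi and F.~Rossi. Consensus and flocking under communication failure. arXiv:2407.10306, 2024.
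\bibitem{ABR2} F.~Ancona, M.~Bentaibi and F.~Rossi. Exponential convergence of multiagent systems with lack of connection. arXiv:2510.11334, 2025.
\bibitem{And} B.~D.~O.~Anderson. Exponential stability of linear equations arising in adaptive identification. \emph{IEEE Trans. Automat. Control}, 22:83--88, 1977.
\bibitem{AST} B.~D.~O.~Anderson, G.~Shi and J.~Trumpf. Convergence and state reconstruction of time-varying multi-agent systems from complete observability theory. \emph{IEEE Trans. Automat. Control}, 62:2519--2523, 2017.
\bibitem{BF} B.~Bonnet and \'E.~Flayac. Consensus and flocking under communication failures for a class of Cucker-Smale systems. \emph{Systems Control Lett.}, 152:104930, 2021. arXiv:1904.01368.
\bibitem{BPS} B.~Bonnet, N.~Pouradier Duteil and M.~Sigalotti. Consensus formation in first-order graphon models with time-varying topologies. arXiv:2111.03900, 2021.
\bibitem{CDMS} E.~Canale, F.~Dalmao, E.~Mordecki and M.~Souza. Robustness of Cucker-Smale flocking model. arXiv:1405.0317, 2014.
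\bibitem{CFRT} J.~A.~Carrillo, M.~Fornasier, J.~Rosado and G.~Toscani. Asymptotic flocking dynamics for the kinetic Cucker-Smale model. \emph{SIAM J. Math. Anal.}, 42:218--236, 2010.
\bibitem{CCP} C.~Cicolani, E.~Continelli and C.~Pignotti. Asymptotic consensus and flocking under decaying persistent excitation on rooted digraphs. arXiv:2608.27263, 2026.
\bibitem{Cont} E.~Continelli. A note on the Cucker-Smale model with time delay and communication failures. arXiv:2501.17743, 2025.
\bibitem{CD09} F.~Cucker and J.-G.~Dong. On the critical exponent for flocks under hierarchical leadership. \emph{Math. Models Methods Appl. Sci.}, 19:1391--1404, 2009.
\bibitem{CD19} F.~Cucker and J.-G.~Dong. On flocks under switching directed interaction topologies. \emph{SIAM J. Appl. Math.}, 79:95--110, 2019.
\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52:852--862, 2007.
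\bibitem{DHJK} J.-G.~Dong, S.-Y.~Ha, J.~Jung and D.~Kim. On the stochastic flocking of the Cucker-Smale flock with randomly switching topologies. arXiv:1911.07390, 2019.
\bibitem{DQ} J.-G.~Dong and L.~Qiu. Flocking of the Cucker-Smale model on general digraphs. \emph{IEEE Trans. Automat. Control}, 62:5234--5239, 2017.
\bibitem{HL} S.-Y.~Ha and J.-G.~Liu. A simple proof of the Cucker-Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.}, 7:297--325, 2009.
\bibitem{HT} J.~M.~Hendrickx and J.~N.~Tsitsiklis. Convergence of type-symmetric and cut-balanced consensus seeking systems. \emph{IEEE Trans. Automat. Control}, 58:214--218, 2013.
\bibitem{Mor} L.~Moreau. Stability of continuous-time distributed consensus algorithms. In \emph{Proc. 43rd IEEE Conference on Decision and Control}, 3998--4003, 2004.
\end{thebibliography}}

\end{document}
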